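\documentclass[11pt,letterpaper]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{choice}[thm]{Choice}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}
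\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Meromorphic points of abelian varieties]{Meromorphic points of abelian varieties and\\ the theorems of P\'olya and Gelfond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the field of rational functions of $e^z$ or a field of elliptic functions, and let $\Lambda$ be its group of periods, of rank $\rho\in\{1,2\}$. Let $A/K$ be an abelian variety that acquires no constant factor when $\Lambda$ is replaced by a subgroup of finite index. In this note we describe the points of $A$ with meromorphic coordinates of slow growth. For a constant $\delta>0$ depending only on $A$, we prove the implication
\[
\limsup_{r\to\infty}\frac{\log T(r,P)}{r^\rho}<\delta
\quad\Longrightarrow\quad
\sum_{\lambda\in\Lambda}\Z\cdot P(z+\lambda)\ \textrm{ is finitely generated},
\]
and we show that it fails for large $\delta$. We deduce that the Nevanlinna characteristic $T(r,P)$ grows either at most polynomially or at least exponentially. An example shows that points of polynomial growth need not be algebraic.
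\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lang--N\'eron \cite{LN}, the points of an abelian variety without constant part over the function field of a complex curve form a finitely generated group. This fails badly once transcendental meromorphic functions are admitted as coordinates, since over an open Riemann surface one can exponentiate any holomorphic section of the Lie algebra. Corvaja--Noguchi--Zannier \cite{CNZ} began a systematic study of the resulting groups of analytic sections, using Nevanlinna theory to attach heights to them. A basic problem is to decide what remains of Mordell--Weil theory for analytic points of small height.

We consider this problem for equations with periodic coefficients. Let $\Lambda\subset\C$ be a discrete subgroup of rank $\rho\in\{1,2\}$, and let $K$ be the function field of the algebraic group $\C/\Lambda$, viewed inside the field $\cM$ of meromorphic functions on $\C$. Let $K_d$ be the field attached in the same way to $d\Lambda$, and put $K_\infty=\bigcup_dK_d$. For $\Lambda=2\pi i\Z$ this is the Kummer tower $K_d=\C(e^{z/d})$. Let $A/K$ be an abelian variety satisfying
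\begin{equation}\label{eq:NC}
\textrm{the $K_d/\C$-trace of $A$ is zero for every $d\geq 1$.}\tag{NC}
\end{equation}
For instance, $A$ could be any elliptic curve with non-constant $j$-invariant.

The algebraic part of $A(\cM)$ was recently determined by Dolce--Tropeano \cite{DT}. Answering questions of Silverman and Ellenberg, they proved (for arbitrary abelian towers with fixed branch locus) that $A(K_\infty)$ is finitely generated. For a curve of genus at least two over a field of elliptic functions, whose total space is a surface of general type, every meromorphic point is algebraic by the Green--Griffiths--Lang conjecture for surfaces, announced in \cite{GGL}. For abelian varieties some growth condition is indispensable, and the first guess, in terms of the Nevanlinna characteristic of $P\in A(\cM)$, is
\begin{equation}\label{eq:guess}
T(r,P)=O(r^k)\ \textrm{ for some $k$}\quad\overset{?}\Longrightarrow\quad P\in A(K_\infty).
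\end{equation}

We show that \eqref{eq:guess} is false (Proposition~\ref{prop:example}), and we find the correct statement. Its model is the theory of integer-valued entire functions. P\'olya \cite{polya} proved that an entire function of exponential type less than $\log 2$ that takes integer values at the positive integers is a polynomial, and Pisot \cite{pisot} showed that for a somewhat larger type the values still satisfy a linear recurrence. Gelfond \cite{gelfond} obtained the counterpart for the Gaussian integers, where the critical growth is $e^{cr^2}$; the best constant is due to Gramain \cite{gramain}.

Put $P_\lambda(z)=P(z+\lambda)$. Our main result (see Theorem~\ref{thm:main}) gives a constant $\delta>0$, depending only on $A$, such that
\begin{equation}\label{eq:intro-main}
\limsup_{r\to\infty}\frac{\log T(r,P)}{r^\rho}<\delta
\quad\Longrightarrow\quad
\textrm{the $P_\lambda$, $\lambda\in\Lambda$, span a finitely generated group.}
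\end{equation}
Apart from the value of $\delta$, this is best possible for every $A$. If $\log T(r,P)=o(r)$, then $P$ is a quasi-polynomial for the group law of $A$, meaning that it is killed by iterated differences along a sublattice, and $T(r,P)$ is bounded by a power of $r$.

As a concrete case, let $a,b\in K$ be such that $y^2=x^3+ax+b$ has non-constant $j$-invariant. Then every meromorphic solution of hyper-order less than $1$ has finite order. If $a$ and $b$ are elliptic functions, the hyper-order of a solution is $0$, $1$, or at least $2$. In that case the order of a transcendental solution, if finite, is an even integer, and such a solution can exist only if $A(K_\infty)$ is infinite (Corollary~\ref{cor:elliptic}).

In the proof, the role of the integer values is played by the monodromy of the abelian logarithm of $P$. It yields a vector $c(P_\lambda)\in\Z^n$ for each $\lambda\in\Lambda$. We then use two facts:
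\begin{enumerate}
\item[(S)] if these vectors vanish for $|\lambda|\leq L$, then $P$ has a logarithm on a disc of radius about $L$, and the positivity of the Hodge bundle forces this logarithm to be very small, even fairly close to the boundary;
\item[(M)] Manin's map \cite{manin} turns the logarithm into an entire function, which carries this smallness across the boundary and bounds the next vectors $c(P_\lambda)$.
\end{enumerate}
Together they give a zero lemma (Proposition~\ref{prop:zero}), which we apply to a combination of the $P_\lambda$ produced by Siegel's lemma. The use of Siegel's lemma and extrapolation for theorems of P\'olya type goes back to Waldschmidt \cite{waldschmidt} and Gramain \cite{gramain}. For algebraic points, periods are also recovered from Manin's map in \cite[\S3.3]{DT}.

Finally, we indicate the limits of what is proved. The statement \eqref{eq:guess} is our formulation of the problem, and not a published conjecture. We do not determine the best value of $\delta$, nor whether the points of polynomial growth have finite rank for a given $A$. The theorem of \cite{DT} enters only in the last assertion of Corollary~\ref{cor:elliptic}.

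\section{Abelian varieties over fields of periodic functions}

In this section we set up logarithms and heights of meromorphic points, and we prove that \eqref{eq:NC} makes the Hodge bundle ample. Throughout, $A/K$ has dimension $g\geq 1$ and satisfies \eqref{eq:NC}.

Put $G=\C/\Lambda$, let $B$ be its smooth compactification, and let $\pi:\C\to B$ be the natural map. If $\rho=1$ we rescale $z$ so that $\Lambda=2\pi i\Z$, $B=\PP^1$, and $\pi(z)=e^z$. We write $D(w,r)$ for the open disc with centre $w$ and radius $r$, and $D_r=D(0,r)$. The letter $C$ denotes positive constants that may change from line to line. Unless stated otherwise they depend only on $A$ and on the auxiliary choices below.

Call an entire function \emph{tame} if it is bounded by $e^{C(1+|z|^\rho)}$ for some $C$. Any finite set of elements of $K$ has a \emph{tame denominator}: a nonzero tame function $\sigma$, with $\Lambda$-periodic divisor supported on their poles, whose product with each of them is tame. Indeed, one takes a polynomial in $e^z$ or a product of translates of the Weierstrass sigma function.

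\subsection{Logarithms}\label{subsec:log}

Fix a projectively normal embedding $A\subset\PP^N_K$ by a symmetric line bundle. Multiplication by $2$ is then given by quartic forms $F=(F_0,\dots,F_N)$ without common zero on $A$, and the Nullstellensatz gives identities $x_i^m=\sum_jH_{ij}F_j$ on $A$. Let $\cA\to B$ be the N\'eron model. Choose a finite set $S\subset G$ such that over $U=G\smallsetminus S$ the model $\cA$ is an abelian scheme, and the embedding, the forms $F_j$ and $H_{ij}$, and these identities all spread out. Put $\tS=\pi^{-1}(S)$ and $\tU=\C\smallsetminus\tS$.

Let $\cL={\rm Lie}(\cA/B)$, and let $\cE=\cL^\vee$ be the Hodge bundle. Fix a smooth metric $|\cdot|$ on $\cL$ over $B$. The exponential map $\cL\to\cA^0$ to the identity component is a surjective local biholomorphism. Its kernel over $U$ is the local system $V$ of periods, and $V_\R=\cL|_U$ as real bundles. We use the same letters for pull-backs by $\pi$. A \emph{logarithm} of $P\in A(\cM)$ on an open subset of $\C$ is a holomorphic section $\xi$ of $\cL$ with $\exp\xi=P$.

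\begin{lem}\label{lem:log}
Let $\nu\geq 1$ be divisible by the orders of all the component groups of $\cA$, and let $P\in\nu A(\cM)$. Then $P$ has a logarithm near every point of $\C$, and any logarithm of $P$ on a punctured disc extends holomorphically to the centre.
\end{lem}

\begin{proof}
N\'eron models commute with extensions of ramification index one \cite[\S7.2]{BLR}. Hence a point of $A$ over the field of meromorphic germs at $z_0$ extends to a germ of holomorphic section of $\cA$. Its multiple by $\nu$ lies in $\cA^0$, and so has a logarithm near $z_0$.

It remains to show that a single-valued period $v$ on a small punctured disc extends. Let $V_1$ be the group of such periods, and $V_0\subset V_1$ the subgroup of those that extend. For $m\geq 1$ the torsion section $\exp(v/m)$ is single-valued and algebraic, hence meromorphic. So $\exp(\nu v/m)=\exp\xi_m$ with $\xi_m$ holomorphic at the centre. Then $m\xi_m\in V_0$ and $\nu v-m\xi_m\in mV_1$. Thus $\nu v$ is divisible by every $m$ in the finitely generated group $V_1/V_0$, and so $\nu v\in V_0$.
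\end{proof}

\subsection{The Hodge bundle}\label{subsec:hodge}

The embedding polarises $V$. Locally on $\tU$, the first $g$ vectors of a flat symplectic frame of $V_\R$ form a holomorphic frame of $\cL$. In these frames the identification $V_\R=\cL$ and the Hodge norm are
\begin{equation}\label{eq:frame}
\xi=a+Zb\quad(a,b\in\R^g),\qquad\|\xi\|^2={}^t\xi\,Y^{-1}\bar\xi,
\end{equation}
where $Z$ is holomorphic and symmetric, and $Y=\im Z>0$. We use the standard description of semistable degenerations (see \cite{schmid,FC}). If $A$ is semistable at a point of $B$ with local coordinate $t$, then the frames can be chosen so that the frame of $\cL$ extends across $t=0$ and
\begin{equation}\label{eq:nilp}
Z=\frac{\log t}{2\pi i}\,N_0+Z_0(t),\qquad Y^{-1}=O(1),
\end{equation}
with $N_0$ real and constant, and $Z_0$ holomorphic at $0$. At an arbitrary point of $B$, after a finite base change $\cL$ maps to the Lie algebra of a semistable model. Hence
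\begin{equation}\label{eq:bounded}
\|\xi\|\leq C|\xi|\quad\textrm{over $U$.}
\end{equation}

\begin{lem}\label{lem:noflat}
The local system $V_\C$ has no nonzero flat section on $\tU$.
\end{lem}

\begin{proof}
The flat sections of $V_\Q$ on $\tU$ form a local subsystem of $V_\Q$ on $U$ whose monodromy factors through the abelian group $\Lambda$. The connected algebraic monodromy group of $V_\Q$ is semisimple \cite[Cor.\,4.2.9]{deligne}, so some $d\Lambda$ acts trivially on this subsystem. If it were nonzero, the theorem of the fixed part \cite[4.1.2, 4.4.3]{deligne} would give a nonzero constant abelian subvariety of $A$ over $K_d$, contradicting \eqref{eq:NC}.
\end{proof}

The next result is a variant of Fujita's positivity theorem \cite{fujita}.

\begin{prop}\label{prop:ample}
After replacing $\Lambda$ by $d\Lambda$ for a suitable $d$, there are sections $\omega_1,\dots,\omega_q\in{\rm H}^0(B,\cE)$ which vanish at $\pi(0)$ and generate $\cE$ everywhere else.
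\end{prop}

\begin{proof}
A first such replacement makes $A$ semistable at $B\smallsetminus G$. The covers of $B$ arising from further replacements are \'etale over $G$, so they change $\cE$ by pull-back.

We claim that every nonzero subbundle of $\cL$ has negative degree. Otherwise $\cL$ has a stable subbundle of degree $\geq 0$. If $B=\PP^1$, or if the degree is positive, this subbundle has a nonzero section. In the remaining case it is a flat unitary line bundle, by Atiyah's classification \cite{atiyah}. Either way, we obtain a nonzero holomorphic section $\xi$ of $\cL$ on $\C$ such that $\|\xi\|^2$ descends to $U$, where it is bounded by \eqref{eq:bounded}. By Griffiths' curvature formula \cite[\S7]{schmid}, the function $\|\xi\|^2$ is subharmonic, and it is constant only if $\xi$ is flat when viewed in the Hodge summand $V^{-1,0}\subset V_\C$. Bounded subharmonic functions on $U$ are constant, so this contradicts Lemma~\ref{lem:noflat}.

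Thus the minimal slope of $\cE$ is positive. Replacing $\Lambda$ by $d\Lambda$ multiplies it by $d^\rho$. Once it exceeds $2$, the bundle $\cE(-\pi(0))$ is globally generated, since $B$ has genus at most one.
\end{proof}

The results of \S\ref{sec:main} for $\Lambda$ follow at once from those for $d\Lambda$, with a different $\delta$ if $z$ is rescaled. We therefore fix $\omega_1,\dots,\omega_q$ as in Proposition~\ref{prop:ample}.

\subsection{Heights and energy}

Represent $P\in A(\cM)$ by entire functions $f=(f_0,\dots,f_N)$ without common zero. Its characteristic is
\[
T(r,P)=\frac{1}{2\pi}\int_0^{2\pi}\log|f(re^{i\theta})|\,d\theta-\log|f(0)|.
\]
In growth conditions $\log$ stands for $\log^+$. We define the \emph{type} of $P$ by
\[
\tau(P)=\limsup_{r\to\infty}\frac{\log T(r,P)}{r^\rho}.
\]
It does not depend on the embedding, since two embeddings give characteristics that agree up to bounded factors and $O(r^\rho)$.

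Let $\nabla$ be the flat connection on $V_\R=\cL|_{\tU}$. Two logarithms of $P$ differ by a period, so $\alpha_P=\nabla\xi$ is a well-defined $1$-form on $\tU$, additive in $P$. In the frames \eqref{eq:frame},
\begin{equation}\label{eq:alpha}
\alpha_P=da+Z\,db=(\xi'-Z'Y^{-1}\im\xi)\,dz,\qquad
{}^tda\wedge db=\tfrac{i}{2}\,{}^t\alpha_PY^{-1}\wedge\bar\alpha_P=:\|\alpha_P\|^2\,dx\,dy.
\end{equation}
The form $\beta={}^tda\wedge db$ on $\cA|_U$ is the Betti form of Mok \cite{mok}. Define the \emph{energy}
\[
E(r,P)=\int_{D_r\cap\tU}P^*\beta=\int_{D_r\cap\tU}\|\alpha_P\|^2\,dx\,dy.
\]
Then $E(r,\cdot)^{1/2}$ is a seminorm, and $E(r,P_\lambda)\leq E(r+|\lambda|,P)$. The following is the transcendental form of the expression of canonical heights as integrals of the Betti form (see \cite{CGHX}).

\begin{prop}\label{prop:height}
For every $P\in A(\cM)$ the energy $E(r,P)$ is finite, and
\[
T(r,P)=\int_1^rE(s,P)\,\frac{ds}{s}+O(r^\rho)\qquad(r\to\infty).
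\]
\end{prop}

\begin{proof}
Let $\sigma$ be a tame denominator for the coefficients of the $F_j$ and $H_{ij}$. For $z\in\tU$ and $x\neq 0$ in the cone over $\cA_z$, we have
\[
\bigl|\log|F_z(x)|-4\log|x|\bigr|\leq\psi(z):=C(1+|z|^\rho)-\log|\sigma(z)|.
\]
Hence Tate's limit $u(z)=\lim_k4^{-k}\log|F_z^{\circ k}(f(z))|$ exists locally uniformly on $\tU$, and $|u-\log|f||\leq\psi$. Over a small disc in $U$, the Fubini--Study form on $\cA$ equals $\beta+dd^c\varphi$ with $\varphi$ bounded, as one sees by writing the coordinates as theta functions. Since $[2]^*\beta=4\beta$, it follows that $dd^cu=P^*\beta$ on $\tU$.

Near a point of $\tS$, the subharmonic function $u+\log|\sigma|$ lies between $2\log|\sigma|-O(1)$ and $O(1)$, so it extends subharmonically. Thus $P^*\beta$ is locally integrable on $\C$, and $dd^cu-P^*\beta$ is a sum of point masses on $\tS$, bounded in absolute value by the multiplicities of $\sigma$. Now apply Jensen's formula to $u$. The disc $D_r$ contains $O(r^\rho)$ points of $\tS$, and the mean of $\psi$ on $|z|=r$ is $O(r^\rho)$, which gives the result.
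\end{proof}

Since $E(r,P)$ increases with $r$, we may use $E$ in place of $T$ in the definition of $\tau$, and in the conditions of polynomial or subexponential growth. In particular, each of these conditions, and the condition $\tau<\delta$ for any $\delta>0$, defines a $\Lambda$-stable subgroup of $A(\cM)$.

\section{Periods and the Manin map}

In this section we attach to a meromorphic point a vector of integers and a tuple of entire functions, and we compare their sizes with the energy.

\begin{choice}\label{choice}
Fix $R_0>4$ such that:
\begin{enumerate}
\item $V_\R$ has no nonzero flat section on $D_{R_0}\cap\tU$;
\item every point of the real span $\Lambda_\R$ is at distance less than $R_0$ from $\Lambda$;
\item if $\rho=1$, the half-planes $\pm\re z\geq R_0-1$ miss $\tS$, and \eqref{eq:nilp} holds on them with $t=e^{\mp z}$.
\end{enumerate}
Condition (1) holds for large $R_0$ by Lemma~\ref{lem:noflat}. Put $R=6R_0$ and $H={\rm H}^1(D_R\cap\tU,V)$. This group is finitely generated, and we fix an isomorphism $H/H_{\rm tors}\simeq\Z^n$. Finally, fix $\nu$ as in Lemma~\ref{lem:log} with $\nu H_{\rm tors}=0$, and put $A^\flat=\nu A(\cM)$.
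\end{choice}

\subsection{The Manin map}

The Picard--Fuchs operator of $\omega_i$ is a monic operator in $d/dz$ with coefficients in $K$. Its local solutions are exactly the functions $\langle\omega_i,v\rangle$ with $v$ a flat section of $V_\C$. They form a local system $\cS_i$ on $U$, which is a quotient of $V_\C$. Let $\cD_i$ be this operator multiplied by a tame denominator of its coefficients. For $P\in A^\flat$ with local logarithm $\xi$, put
\[
\Psi_{i,P}=\cD_i\langle\omega_i,\xi\rangle.
\]
This does not depend on $\xi$, and by Lemma~\ref{lem:log} it is an entire function.

\begin{lem}\label{lem:pointwise}
Let $P\in A^\flat$.
\begin{enumerate}
\item If ${\rm dist}(w,\tS)\geq\eps_0>0$, then $\|\alpha_P(w)\|\leq C(1+|w|)^CE(|w|+1,P)^{1/2}$, where $C$ may depend on $\eps_0$.
\item For all $w\in\C$ we have $|\Psi_{i,P}(w)|\leq e^{C(1+|w|^\rho)}E(|w|+3,P)^{1/2}$.
\end{enumerate}
\end{lem}

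\begin{proof}
We may assume that $\eps_0<1$ and that the discs of radius $2\eps_0$ about the points of $\tS$ are disjoint. Let ${\rm dist}(w,\tS)\geq\eps_0$. On $D(w,\eps_0/2)$ there are frames \eqref{eq:frame} in which $Z$, $Z'$, $Y^{-1}$ and the coordinates of the $\omega_i$ are $O(1+|w|)$. Indeed, a translation in $\Lambda$ moves $w$ into a fixed compact subset of $\tU$ or, if $\rho=1$, into the region $|\re z|\geq R_0$, $|\im z|\leq\pi$, where \eqref{eq:nilp} applies.

Write a logarithm of $P$ on this disc as $\xi=a+Zb$, let $(a_0,b_0)$ be the mean value of $(a,b)$, and put $\eta=\xi-a_0-Zb_0$. By \eqref{eq:alpha} and Poincar\'e's inequality, the $L^2$-norm of $\eta$ on the disc is at most $C(1+|w|)^CE(|w|+1,P)^{1/2}$. Since $\eta$ is holomorphic, a bound of the same form holds for $\eta$ and any fixed number of its derivatives on $D(w,\eps_0/4)$. Now
\[
\alpha_P=(\eta'-Z'Y^{-1}\im\eta)\,dz,\qquad\Psi_{i,P}=\cD_i\langle\omega_i,\eta\rangle.
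\]
This proves (1), and also (2) outside the discs of radius $\eps_0$ about $\tS$. Inside those discs (2) follows from the maximum principle.
\end{proof}

\subsection{Period vectors}

The logarithms of $P\in A(\cM)$ form a $V$-torsor on $D_R\cap\tU$. We let $c(P)\in\Z^n$ be its class in $H/H_{\rm tors}$; it is additive in $P$. If $P=\nu P'$ and $c(P)=0$, then the class of $P'$ in $H$ is torsion, so that of $P$ is zero. By Lemma~\ref{lem:log} we conclude that
\begin{equation}\label{eq:c=0}
P\in A^\flat,\quad c(P)=0\quad\Longrightarrow\quad\textrm{$P$ has a logarithm on $D_R$.}
\end{equation}

\begin{prop}\label{prop:period}
For $P\in A^\flat$ we have $|c(P)|\leq C\max_i\sup_{D_R}|\Psi_{i,P}|$. In particular,
\begin{equation}\label{eq:c-bound}
|c(P_\lambda)|\leq C\,E(|\lambda|+R+3,P)^{1/2}\qquad(\lambda\in\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Choose loops $\gamma_j$ based at a point $z_*$ which generate $\pi_1(D_R\cap\tU)$ and avoid the zeros of the leading coefficients of the $\cD_i$. Let $\xi$ be a germ of logarithm of $P$ at $z_*$, and put $h_i=\langle\omega_i,\xi\rangle$. Let $p_i$ be the solution of $\cD_ip_i=0$ with the same initial data as $h_i$ at $z_*$. Then $h_i-p_i$ has zero initial data and $\cD_i(h_i-p_i)=\Psi_{i,P}$. By variation of constants along $\gamma_j$, the element
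\[
(\gamma_j-1)(h_i-p_i)=\langle\omega_i,(\gamma_j-1)\xi\rangle-(\gamma_j-1)p_i
\]
of the stalk of $\cS_i$ has norm at most $C\sup_{D_R}|\Psi_{i,P}|$. These elements are the values of a cocycle representing the image of $c(P)$ under the map
\begin{equation}\label{eq:inj}
H\otimes\R\longrightarrow\bigoplus_i{\rm H}^1(D_R\cap\tU,\cS_i).
\end{equation}

So it suffices to show that \eqref{eq:inj} is injective. The map of real local systems $V_\R\to\bigoplus_i\cS_i$ on $U$ is injective, because $V_\R=\cL$ and the $\omega_i$ generate $\cE$ at a general point. Its target is a quotient of a sum of copies of $V_\R$, and so is semisimple by \cite[Thm.\,4.2.6]{deligne}. Hence the injection splits, and \eqref{eq:inj} is injective. The last assertion follows from Lemma~\ref{lem:pointwise}(2).
\end{proof}

\begin{lem}\label{lem:glue}
Let $L$ be large, and let $P\in A^\flat$ satisfy $c(P_\lambda)=0$ for all $|\lambda|\leq L+R$. Then $P$ has a unique logarithm $\xi$ on $D_L$, and
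\[
\sup_{D_L}|\xi|\leq CL^C\,E(2L,P)^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:c=0}, $P$ has a logarithm $\xi_\lambda$ on $D(\lambda,R)$ for each $|\lambda|\leq L+R$. By Choice~\ref{choice}(1), a logarithm on a disc containing some $D(\mu,R_0)$, $\mu\in\Lambda$, is unique. If $D(\lambda,2R_0)$ meets $D(\mu,2R_0)$, then $D(\mu,2R_0)\subset D(\lambda,R)$, so $\xi_\lambda=\xi_\mu$ on $D(\mu,2R_0)$. Thus the $\xi_\lambda$ glue to a logarithm $\xi$ on the union of the discs $D(\lambda,2R_0)$.

To bound $\xi_0$, view it as a section of $V_\R$ with $\nabla\xi_0=\alpha_P$. Parallel transport along a loop $\gamma_j$ as above changes $\xi_0(z_*)$ by at most $C\sup_{\gamma_j}\|\alpha_P\|$. No nonzero vector is fixed by all the $\gamma_j$, so Lemma~\ref{lem:pointwise}(1) gives $|\xi_0(z_*)|\leq CE(R+1,P)^{1/2}$. Integrating $\alpha_P$, we get a bound of the same form on a fixed circle $|z|=R'$ in $\tU$ with $2R_0<R'<R$, and then on $D_{2R_0}$ by the maximum principle. Applied to the $P_\lambda$, this gives $|\xi|\leq CE(2L,P)^{1/2}$ on all the discs $D(\lambda,2R_0)$.

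If $\rho=2$, these discs cover $D_L$. If $\rho=1$, they cover $D_L\cap\{|\re z|\leq R_0\}$, and $\xi$ continues from there to the two convex sets $D_L\cap\{\pm\re z>R_0-1\}$, which lie in $\tU$. On these sets $Z=O(L)$ and $Y^{-1}=O(1)$ by \eqref{eq:nilp}. Integrating $da$ and $db$ along horizontal segments, and using Lemma~\ref{lem:pointwise}(1), we obtain the required bound.
\end{proof}

\section{Extrapolation}

In this section we prove that a point of slow growth is zero as soon as its period vectors vanish on a large disc.

\subsection{A Schwarz lemma}

What matters in the first part of the next lemma is that $M$ may be taken as large as we please.

\begin{lem}\label{lem:schwarz}
Let $h$ be holomorphic on $D_L$, with $|h|\leq 1$ and $h=0$ on $\Lambda\cap D_L$.
\begin{enumerate}
\item For every $M>0$ there are $\eps\in(0,1/40)$ and $L_1$, depending only on $M$ and $\Lambda$, with the following property. If $L\geq L_1$, $\ell=\eps L$, and $\theta\in\Lambda_\R$ has $|\theta|=1$, then $|h|\leq e^{-M\ell^\rho}$ on $D((L-3\ell)\theta,2\ell)$.
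\item There is $c_0>0$, depending only on $\Lambda$, such that $|h|\leq e^{-c_0L^\rho}$ on $D_1$ if $L$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
For $x,y$ in the unit disc we have
\[
-\log\Bigl|\frac{x-y}{1-\bar yx}\Bigr|\geq\frac12\Bigl(1-\Bigl|\frac{x-y}{1-\bar yx}\Bigr|^2\Bigr)=\frac{(1-|x|^2)(1-|y|^2)}{2|1-\bar yx|^2}=:k(x,y).
\]
Dividing $h$ by a Blaschke product, we get $-\log|h(Lx)|\geq\sum_{\mu\in\Lambda\cap D_L}k(x,\mu/L)$. As $L\to\infty$, this sum divided by $L^\rho$ converges, uniformly for $|x|\leq 1-\eps$, to a fixed positive multiple of
\[
\Phi(x)=\int_{\Lambda_\R\cap D_1}k(x,y)\,dy.
\]
Since $\Phi(0)>0$, this proves (2).

For (1), let $|x-(1-3\eps)\theta|\leq 2\eps$. Then $1-|x|^2\geq\eps$ and $|x-\theta|\leq 5\eps$. If $\rho=2$, we use $k(x,y)\geq\eps(1-|y|^2)/8$, which gives $\Phi(x)\geq\pi\eps/16$. If $\rho=1$, take $y=s\theta$ with $0\leq s\leq 1-5\eps$. Then $|1-\bar yx|\leq 2(1-s)$, so $k(x,y)\geq\eps/(8(1-s))$, and
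\[
\Phi(x)\geq\frac{\eps}{8}\log\frac{1}{5\eps}.
\]
In both cases the lower bound divided by $\eps^\rho$ tends to infinity as $\eps\to 0$.
\end{proof}

\subsection{The zero lemma}

\begin{prop}\label{prop:zero}
There are constants $\kappa>0$ and $L_0$, depending only on $A$, with the following property. Let $L\geq L_0$ and $P\in A^\flat$, and suppose that:
\begin{itemize}
\item[(i)] $c(P_\lambda)=0$ for all $|\lambda|\leq L+R$,
\item[(ii)] $E(r,P)\leq e^{\kappa r^\rho}$ for all $r\geq L$.
\end{itemize}
Then $P=0$.
\end{prop}

\begin{proof}
We first show that (i) continues to hold with $L+1$ in place of $L$. Let $\xi$ be the logarithm of Lemma~\ref{lem:glue}. The functions $h_i=\langle\omega_i,\xi\rangle$ vanish on $\Lambda\cap D_L$, by Proposition~\ref{prop:ample}, and they are bounded on $D_L$ by
\[
W=CL^Ce^{\kappa(2L)^\rho/2}.
\]
Here we take $C\geq 1$, so that also $E(2L,P)^{1/2}\leq W$. Let $M$ be a constant to be chosen, take $\eps$ from Lemma~\ref{lem:schwarz}, and put $\ell=\eps L$. We take $L_0$ so large that $\ell\geq R+1$.

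Let $\lambda\in\Lambda$ satisfy $L\leq|\lambda|\leq L+\ell$. Put $\theta=\lambda/|\lambda|$ and $z_0=(L-3\ell)\theta-\lambda$, so that $|z_0|\leq 4\ell$. On $D(z_0,2\ell)$ we have $|h_i(z+\lambda)|\leq We^{-M\ell^\rho}$, and $\Psi_{i,P_\lambda}=\cD_i(h_i(z+\lambda))$. By Cauchy's estimates and the tameness of the coefficients of $\cD_i$,
\begin{equation}\label{eq:inner}
|\Psi_{i,P_\lambda}|\leq We^{(C_1-M)\ell^\rho}\quad\textrm{on $D(z_0,\ell)$.}
\end{equation}
On the other hand, $D(z_0,25\ell)\subset D_{29\ell}$ and $E(29\ell+3,P_\lambda)\leq E(2L,P)$. So Lemma~\ref{lem:pointwise}(2) gives
\begin{equation}\label{eq:outer}
|\Psi_{i,P_\lambda}|\leq We^{C_1\ell^\rho}\quad\textrm{on $D(z_0,25\ell)$.}
\end{equation}
The constant $C_1$ in these two estimates does not depend on $M$ or $\eps$. We may therefore choose $M=2C_1+4$, and then $\kappa>0$ with $2^\rho\kappa\leq\min(\eps^\rho,c_0)$.

By Hadamard's three circles theorem, \eqref{eq:inner} and \eqref{eq:outer} imply that $|\Psi_{i,P_\lambda}|\leq We^{-2\ell^\rho}$ on $D(z_0,5\ell)$. This disc contains $D_R$. By Proposition~\ref{prop:period},
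\[
|c(P_\lambda)|\leq CL^Ce^{\ell^\rho/2-2\ell^\rho}<1
\]
if $L_0$ is large enough. As $c(P_\lambda)\in\Z^n$, it is zero. Since $L+\ell\geq L+1+R$, this proves (i) for $L+1$.

By induction, the hypotheses hold for $L+j$ for all $j\geq 0$. Hence $\xi$ extends to $\C$, and Lemma~\ref{lem:schwarz}(2) gives $|h_i|\leq C(L+j)^Ce^{-c_0(L+j)^\rho/2}$ on $D_1$. Letting $j\to\infty$, we find that all the $h_i$ vanish. Thus $\xi=0$ and $P=0$.
\end{proof}

\section{Main result}\label{sec:main}

In this section we deduce \eqref{eq:intro-main} and its consequences from the zero lemma, and we give the counterexample to \eqref{eq:guess}.

\subsection{Recurrent points}

For $\lambda\in\Lambda$ put $\Delta_\lambda P=P_\lambda-P$.

\begin{defn}
A point $P\in A(\cM)$ is \emph{recurrent} if its translates $P_\lambda$, $\lambda\in\Lambda$, span a finitely generated group. It is a \emph{quasi-polynomial of period $d$} if there is $k\geq 0$ such that $\Delta_{\lambda_0}\cdots\Delta_{\lambda_k}P=0$ for all $\lambda_0,\dots,\lambda_k\in d\Lambda$.
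\end{defn}

Every quasi-polynomial is recurrent.

\begin{thm}\label{thm:main}
Let $A/K$ be a nonzero abelian variety satisfying \eqref{eq:NC}. There is a constant $\delta>0$ such that the following hold.
\begin{enumerate}
\item Every $P\in A(\cM)$ with $\tau(P)<\delta$ is recurrent, and these points form a countable group.
\item If $\log T(r,P)=o(r)$, then $P$ is a quasi-polynomial and $T(r,P)=O(r^k)$ for some $k$.
\item There are uncountably many $P\in A(\cM)$ with $\tau(P)<\infty$ that are not recurrent.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:elliptic}
Suppose in addition that $\rho=2$. Every $P\in A(\cM)$ falls in exactly one of the following cases:
\begin{itemize}
\item[(a)] $P\in A(K_\infty)$, and $T(r,P)=O(r^2)$;
\item[(b)] $P$ is a quasi-polynomial, and $T(r,P)\sim c\,r^{2k+2}$ for some $c>0$ and some integer $k\geq 1$;
\item[(c)] $P$ is recurrent, and $0<\limsup_{r\to\infty}r^{-1}\log T(r,P)<\infty$;
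\item[(d)] $P$ is not recurrent, and $\tau(P)\geq\delta$.
\end{itemize}
Case {\rm (b)} occurs only if $A(K_\infty)$ has a non-torsion point. Moreover, all quasi-polynomials have a common period, depending only on $A$.
\end{cor}

\begin{rem}
Hypothesis \eqref{eq:NC} is necessary in Theorem~\ref{thm:main}(1). On a constant abelian variety with a nonzero tangent vector $v$, the point $\exp(e^{sz}v)$ has characteristic $O(e^{2|s|r})$. It is not recurrent if $e^{s\lambda}$ is transcendental for some $\lambda\in\Lambda$, and such $s$ can be arbitrarily small.
\end{rem}

\begin{rem}
Let $A$ be the universal elliptic curve over the genus one curve $X_1(11)=\C/\Lambda$. Over each $K_d$ it defines an elliptic modular surface, which has finitely many sections by Shioda's theorem \cite{shioda}. By Corollary~\ref{cor:elliptic}, every meromorphic point of $A$ with $\log T(r,P)=o(r)$ is a torsion point.
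\end{rem}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $A(\cM)[\nu]$ is finite, so it is fixed by some $d\Lambda$. Hence in (1) and (2) we may replace $P$ by $\nu P$ and assume that $P\in A^\flat$. Let $\Gamma\subset A^\flat$ be the group spanned by the $P_\lambda$.

\smallskip
\emph{Proof of (1).} Assume $\tau(P)<\delta$, with $\delta$ to be chosen, so that $E(r,P)\leq e^{\delta r^\rho}$ for large $r$. Write $|\lambda|_1$ for the word length with respect to a basis of $\Lambda$, and let $m(j)$ be the rank of the span of the $P_\lambda$ with $|\lambda|_1\leq j$. This is the affine Hilbert function of the finitely generated commutative algebra $\Q[\Lambda]/{\rm Ann}(\Gamma\otimes\Q)$, so it is a polynomial for large $j$.

Suppose that $\Gamma$ has infinite rank. Then this polynomial is not constant, and so
\[
m((2n+1)j)\geq 2n\cdot m(j)\quad\textrm{for large $j$.}
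\]
Let $L$ be large, and let $j$ be the largest word length of an element $\lambda\in\Lambda$ with $|\lambda|\leq L+R$. Choose $\lambda_1,\dots,\lambda_{m(j)}$ of length at most $j$ with the $P_{\lambda_a}$ independent. Put $m'=m((2n+1)j)$, and choose $\mu_1,\dots,\mu_{m'}$ of length at most $(2n+1)j$ with the $P_{\mu_b}$ independent. All the $\lambda_a$ and $\mu_b$ have absolute value at most $C_2L$, where $C_2\geq 1$ depends only on $A$, and $m'=O(L^\rho)$. We look for
\[
Q=\sum_{b=1}^{m'}x_bP_{\mu_b}\quad(x_b\in\Z),\qquad\textrm{with $c(Q_{\lambda_a})=0$ for $1\leq a\leq m(j)$.}
\]
These are $n\,m(j)\leq m'/2$ linear equations in $m'$ unknowns. By \eqref{eq:c-bound}, their coefficients are integers of absolute value at most $X=e^{\delta(3C_2L)^\rho}$. Siegel's lemma gives a nonzero solution with $|x_b|\leq m'X$, and then $Q\neq 0$ by the choice of the $\mu_b$.

For $|\lambda|\leq L+R$, a nonzero multiple of $P_\lambda$ is an integral combination of the $P_{\lambda_a}$. Since translations commute, the same relation holds between $Q_\lambda$ and the $Q_{\lambda_a}$. Hence $c(Q_\lambda)=0$. Moreover, for $r\geq L$,
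\[
E(r,Q)\leq(m')^4X^2\,E(r+C_2L,P)\leq e^{C_3\delta r^\rho},
\]
where $C_3\geq 1$ depends only on $A$, and $L$ is large in terms of $P$ and $\delta$. We now set $\delta=\kappa/C_3$. Proposition~\ref{prop:zero} then gives $Q=0$, a contradiction. So $\Gamma$ has finite rank.

Since $\delta\leq\kappa$, Proposition~\ref{prop:zero} also shows that $Q\mapsto(c(Q_\lambda))_{\lambda\in\Lambda}$ is injective on the group of $Q\in A^\flat$ with $\tau(Q)<\delta$. In particular $\Gamma$ is torsion-free. As it has finite rank, finitely many $\lambda$ already give an injection
\begin{equation}\label{eq:embed}
\Gamma\hookrightarrow(\Z^n)^{\Lambda_0},\qquad Q\mapsto(c(Q_\lambda))_{\lambda\in\Lambda_0},
\end{equation}
with $\Lambda_0\subset\Lambda$ finite. Thus $\Gamma$ is finitely generated.

Finally, $P$ is determined by the function $\lambda\mapsto c(P_\lambda)$. This function is determined by a representation of $\Lambda$ on some $\Z^m$, a vector in $\Z^m$, and a homomorphism $\Z^m\to\Z^n$. There are countably many such data.

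\smallskip
\emph{Proof of (2).} Here $\tau(P)=0$, so (1) applies. For $\lambda\in\Lambda$, the bound \eqref{eq:c-bound} and the injection \eqref{eq:embed} show that the $j$-th power of the automorphism of $\Gamma$ induced by $\lambda$ has norm $e^{o(j)}$. So its eigenvalues have absolute value at most $1$, and by Kronecker's theorem they are roots of unity. Thus some $d\Lambda$ acts unipotently on $\Gamma$, and $P$ is a quasi-polynomial.

The coordinates of $P_\lambda$ in a basis of $\Gamma$ now grow polynomially in $|\lambda|$, and hence so does $E(2R_0,P_\lambda)$. Summing over $\lambda$, we get a polynomial bound for $E(r,P)$ if $\rho=2$, and for the contribution of the strip $|\re z|\leq R_0$ if $\rho=1$.

It remains to treat the two half-planes when $\rho=1$, say $\re z<-R_0+1$. There $P$ has a logarithm $\xi$, which we write in the frame of \eqref{eq:nilp}. Put $\Delta=\Delta_{2\pi id}$, and suppose $\Delta^{k+1}P=0$. Then $\Delta^{k+1}\xi$ is a period. As $\Delta^2Z=0$, we get $\Delta^{k+3}\xi=0$, and so
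\[
\xi(z)=\sum_{j=0}^{k+2}z^j\varphi_j(e^{z/d})
\]
with $\varphi_j$ holomorphic on a punctured disc. Integrating the bound of Lemma~\ref{lem:pointwise}(1), we find that $|\xi|\leq e^{o(|z|)}$ on every horizontal half-strip. Each $\varphi_j(e^{z/d})$ is a linear combination, with polynomial coefficients, of the $\xi(z+2\pi idl)$ for $0\leq l\leq k+2$. Hence $|\varphi_j(t)|\leq|t|^{-o(1)}$, and $\varphi_j$ is holomorphic at $0$. By \eqref{eq:alpha}, $\|\alpha_P\|$ is then polynomially bounded on $\re z\leq-R_0$. Thus $E(r,P)$ has polynomial growth, and Proposition~\ref{prop:height} completes the proof of (2).

\smallskip
\emph{Proof of (3).} We claim that every holomorphic section $\xi$ of $\cL$ on $\C$ satisfies
\begin{equation}\label{eq:exp-energy}
E(r,\exp\xi)\leq Cr^C\sup_{D_{2r}}|\xi|^2\quad\textrm{for large $r$.}
\end{equation}
Write $\xi=\sum_j\phi_j\xi_j$ in a fixed holomorphic frame of $\cL$ on $\C$. Then
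\[
\nabla\xi=\sum_j\bigl(d\phi_j\cdot\xi_j+\re\phi_j\cdot\nabla\xi_j+\im\phi_j\cdot\nabla(i\xi_j)\bigr).
\]
The forms $\nabla\xi_j$ and $\nabla(i\xi_j)$ are square-integrable on $D_{2R_0}$ by Proposition~\ref{prop:height}, and $\|\xi_j\|$ is bounded there by \eqref{eq:bounded}. So $E(2R_0,\exp\xi)\leq C\sup_{D_{3R_0}}|\xi|^2$. We apply this to the translates of $\xi$ and, when $\rho=1$, use \eqref{eq:nilp} and \eqref{eq:alpha} on the two half-planes. This proves \eqref{eq:exp-energy}.

Multiplying a nonzero rational section of $\cL$ by a suitable tame function, we obtain a holomorphic section $\eta\neq 0$ on $\C$ with $|\eta|\leq e^{C(1+|z|^\rho)}$. By \eqref{eq:exp-energy}, the points $\exp(e^{sz}\eta)$, $s\in\C$, have finite type, and by Lemma~\ref{lem:noflat} they are distinct. Fix $\lambda\neq 0$ in $\Lambda$. If $\exp(e^{sz}\eta)$ is recurrent, then for some nonzero integer vector $(a_0,\dots,a_m)$ the section
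\[
e^{sz}\sum_ja_je^{sj\lambda}\eta(z+j\lambda)
\]
is a period on $\tU$, and so it vanishes by Lemma~\ref{lem:noflat}. Evaluate it at a point $z$ where no $\eta(z+j\lambda)$ is zero. We see that each vector $(a_j)$ allows only finitely many values of $e^{s\lambda}$. Hence only countably many $s$ give recurrent points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
The four growth conditions are mutually exclusive. If $P$ is not recurrent, Theorem~\ref{thm:main} puts it in case (d). If $P$ is recurrent, the coordinates of $P_\lambda$ in the span $\Gamma$ of the translates grow at most exponentially in $|\lambda|$. So does $E(2R_0,P_\lambda)$, and summing over $\lambda$ gives $\log T(r,P)=O(r)$. By Theorem~\ref{thm:main}(2), either we are in case (c), or $P$ is a quasi-polynomial.

Let $P$ be a quasi-polynomial of period $d$. Then $\lambda\mapsto P_\lambda$ is a polynomial map $d\Lambda\to\Gamma\otimes\Q$. If it is constant, then $P$ has finitely many translates, so its coordinates are elliptic functions for a sublattice. This is case (a).

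Otherwise let $k\geq 1$ be its degree. Its leading part is $\Delta_\lambda^kP/k!$. For some $\lambda$ the point $Q=\Delta_\lambda^kP$ is non-torsion, and it is fixed by $d\Lambda$ modulo torsion. So $Q$ is a non-torsion point of $A(K_\infty)$. Let $\epsilon$ be the semipositive quadratic form on $\Gamma\otimes\R$ given by the energy on a fundamental parallelogram of $d\Lambda$. We have $\epsilon(Q)>0$, for otherwise $E(r,Q)=0$ for all $r$, and then $\nu Q=0$ by \eqref{eq:c-bound} and Proposition~\ref{prop:zero}. Thus $\epsilon(P_\lambda)$ is a non-negative polynomial in $\lambda\in d\Lambda$ of degree exactly $2k$. Summing over $\lambda$, we find that $E(r,P)$ is asymptotic to a positive multiple of $r^{2k+2}$. By Proposition~\ref{prop:height} we are in case (b).

For the last assertion, \cite[Thm.\,A(ii)]{DT}, applied to the curve $G$, shows that under \eqref{eq:NC} the group $A(K_\infty)$ is finitely generated. So it equals $A(K_{d_0})$ for some $d_0$. For a quasi-polynomial $P$, each character of $\Lambda$ occurring in $\Gamma\otimes\C$ has finite order and has an eigenvector. This eigenvector lies in $A(K_\infty)\otimes\C$, so the character is trivial on $d_0\Lambda$. The torsion of $\Gamma$ also lies in $A(K_{d_0})$. Hence $d_0\Lambda$ acts unipotently on $\Gamma$, and $P$ has period $d_0$.
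\end{proof}

\subsection{A transcendental point of polynomial growth}

The next example uses iterated integrals on a hyperelliptic curve. It exploits the symmetry that makes Harris's harmonic volume of such a curve torsion \cite{harris}.

\begin{prop}\label{prop:example}
Let $\Lambda=\Z[e^{2\pi i/3}]$, with Weierstrass function $\wp$. The elliptic curve
\[
A:\quad\wp(z)\,y^2=x^3+1
\]
satisfies \eqref{eq:NC}. It has a point $P\in A(\cM)$ which is not algebraic over $K$ and satisfies $T(r,P)\sim c\,r^4$ with $c>0$.
\end{prop}

\begin{proof}
The curve has bad reduction at the zeros of $\wp$. This persists over each $K_d$, so \eqref{eq:NC} holds.

Identify $G=\C/\Lambda$ with the elliptic curve $y^2=x^3+1$, so that $x$ is a constant multiple of $\wp$. Let $\Sigma$ be the genus two curve $v^2=u^6+1$, with the two maps
\[
\phi_1=(u^2,v),\qquad\phi_2=(u^{-2},vu^{-3})
\]
to $G$. The hyperelliptic involution $\iota$ changes the sign of both. The involution $s:(u,v)\mapsto(-u,v)$ fixes $\phi_1$ and changes the sign of $\phi_2$. Let $\widehat\Sigma=\Sigma\times_G\C$ be formed using $\phi_1$; it is a connected double cover of $\C$. Then $A(\cM)$ is the group of holomorphic maps $\widehat\Sigma\to G$ that are odd under $s$. In particular $\phi_2\in A(K)$.

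On the universal cover of $\Sigma$, let $z$ and $w$ be lifts of $\phi_1$ and $\phi_2$ to $\C$, and let $J$ be a primitive of $2z\,dw$. Since $\Sigma/\iota$ is simply connected, the group of all lifts of $1$ and $\iota$ is generated by the lifts of $\iota$ that have a fixed point $p$. Such a lift sends $(z,w)$ to $(a-z,b-w)$, where $a=2z(p)$ and $b=2w(p)$ lie in $\Lambda$. Comparing differentials and values at $p$, we see that it sends $J$ to $J-2aw+ab$. As $\Lambda$ is a ring, it follows that every deck transformation acts by
\[
(z,w,J)\mapsto(z+a,\ w+b,\ J+2aw+b'),\qquad a,b,b'\in\Lambda.
\]

The deck transformations with $a=0$ form the fundamental group of $\widehat\Sigma$. So $J$ descends to a holomorphic map $f:\widehat\Sigma\to G$, and $f_\lambda=f+[2\lambda]\phi_2$, where $[\,\cdot\,]$ denotes complex multiplication. Then $P=f-f\circ s$ lies in $A(\cM)$ and satisfies
\[
P_\lambda=P+[4\lambda]\phi_2\qquad(\lambda\in\Lambda).
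\]
Thus $P$ has infinitely many translates, so it is not algebraic over $K$. It is a quasi-polynomial of degree $k=1$, and the proof of Corollary~\ref{cor:elliptic} gives $T(r,P)\sim c\,r^4$.
\end{proof}

\begin{thebibliography}{CGHX21}

\bibitem[Ati57]{atiyah}
M.\,F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CGHX21]{CGHX}
S.~Cantat, Z.~Gao, P.~Habegger, and J.~Xie, \emph{The geometric Bogomolov conjecture}, Duke Math. J. \textbf{170} (2021), 247--277.

\bibitem[CNZ22]{CNZ}
P.~Corvaja, J.~Noguchi, and U.~Zannier, \emph{Analytic and rational sections of relative semi-abelian varieties}, Pure Appl. Math. Q. \textbf{18} (2022).

\bibitem[Del71]{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

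\bibitem[DT26]{DT}
P.~Dolce and F.~Tropeano, \emph{Mordell--Weil groups over unramified abelian extensions of function fields}, preprint, arXiv:2612.22835.

\bibitem[Ent26]{GGL}
\emph{Entire curves on surfaces of general type}, preprint, arXiv:2612.24584.

\bibitem[FC90]{FC}
G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fuj78]{fujita}
T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem[Gel29]{gelfond}
A.\,O.~Gelfond, \emph{Sur les propri\'et\'es arithm\'etiques des fonctions enti\`eres}, T\^ohoku Math. J. \textbf{30} (1929), 280--285.

\bibitem[Gra81]{gramain}
F.~Gramain, \emph{Sur le th\'eor\`eme de Fukasawa--Gel'fond}, Invent. Math. \textbf{63} (1981), 495--506.

\bibitem[Har83]{harris}
B.~Harris, \emph{Harmonic volumes}, Acta Math. \textbf{150} (1983), 91--123.

\bibitem[LN59]{LN}
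S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[Man63]{manin}
Yu.\,I.~Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem[Mok91]{mok}
N.~Mok, \emph{Aspects of K\"ahler geometry on arithmetic varieties}, Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc., 1991, 335--396.

\bibitem[Pis42]{pisot}
C.~Pisot, \emph{\"Uber ganzwertige ganze Funktionen}, Jber. Deutsch. Math.-Verein. \textbf{52} (1942), 95--102.

\bibitem[P\'ol15]{polya}
G.~P\'olya, \emph{\"Uber ganzwertige ganze Funktionen}, Rend. Circ. Mat. Palermo \textbf{40} (1915), 1--16.

\bibitem[Sch73]{schmid}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

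\bibitem[Shi72]{shioda}
T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem[Wal78]{waldschmidt}
M.~Waldschmidt, \emph{P\'olya's theorem by Schneider's method}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 21--25.

\end{thebibliography}

\end{document}
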